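\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\RR}{R_{\rm Ros}}
\newcommand{\RP}{R_{\rm pol}}
\newcommand{\head}[1]{\begin{center}{\large\bf #1}\end{center}}
\begin{document}

\begin{center}
{\Large \bf Electromagnetic form factors and polarizations of non-Dirac
particles with arbitrary rest spin and degeneracy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\centerline{\bf Abstract}

\begin{footnotesize}
For a single particle with rest spin 1/2, the Rosenbluth and polarization
methods are known to give the same form factor ratio in one-photon exchange,
whatever Lorentz group representation describes the particle. We compare the
two methods for an arbitrary finite set of states of equal mass, with any rest
spins and without assuming $P$ or $T$ invariance. If $j$ is the largest spin,
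the two ratios satisfy $|\RP|\leq\sqrt{j(2j+1)}\,\RR$. Unless the states form a
single doublet, every value in this interval is produced by an explicit $P$- and
$T$-invariant current. The bound is thus optimal, and the single doublet is the
only case in which the methods must agree. For a nondegenerate particle of any
spin, we also obtain an exact counterpart of the Akhiezer--Rekalo formula in
terms of the recoil density matrix.
\end{footnotesize}

\vspace{0.5cm}
\begin{small}

\head{1. Introduction}

At squared momentum transfers $Q^2$ of several GeV$^2$, polarization experiments
[1]--[3] give a much smaller ratio of the proton form factors $G_E/G_M$ than
cross section measurements do [4]. The latter are analyzed with the Rosenbluth
formula [5]
\begin{equation}
\frac{d\sigma}{d\Omega}=\frac{\alpha^2E'\cos^2(\theta/2)}{4E^3\sin^4(\theta/2)}
\left[\frac{G_E^2+\tau G_M^2}{1+\tau}+2\tau G_M^2\tan^2\frac{\theta}{2}\right].
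\tag{1}
\end{equation}
Here $M$ is the target mass, $\tau=Q^2/4M^2$, and an electron of laboratory
energy $E$ is deflected through the angle $\theta$ and leaves with energy $E'$.
The polarization experiments use the Akhiezer--Rekalo formula [6]
\begin{equation}
\frac{G_E}{G_M}=-K\frac{P_x}{P_z},\qquad K=\frac{E+E'}{2M}\tan\frac{\theta}{2},
\tag{2}
\end{equation}
in which $P_x$ and $P_z$ are the transverse and longitudinal polarizations
transferred to the recoil particle. We write $\RR$ for the value of $|G_E/G_M|$
extracted from (1), and $\RP$ for $-KP_x/P_z$.

The discrepancy is usually attributed to two-photon exchange [7]. Slad [8] asked
whether it could instead come from treating the proton as a Dirac particle. He
proved that (1) and (2) hold for a wide class of representations of the Lorentz
group. His proof concerns a mass level with exactly two states, forming a
spin-1/2 doublet, and uses a first-order wave equation and a $P$-invariant
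current. His later papers on non-Dirac particles [9], [10] also treat rest
spin 1/2.

Much is known about other spins. Wigner's description of one-particle states
[11] leads to a Breit-frame parametrization of the current and to the angular
dependence (1) for any spin [12], [13]. The $2j+1$ covariant form factors of a
spin-$j$ particle are described in [14]. Polarized scattering was worked out for
nucleons and deuterons in [6], [15], [16]. Donnelly and Raskin [17] gave
multipole expansions for polarized nuclei of any spin and showed how
polarization serves to separate the multipoles. Positivity constraints on spin
observables are reviewed in [18].

In this paper we determine exactly how $\RP$ and $\RR$ can be related for an
arbitrary mass level. The level may contain any finite number of spin multiplets,
and $j\geq1/2$ denotes the largest spin among them. As in [8], we work in
one-photon exchange and neglect the electron mass. Of the current we require only
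covariance, conservation, and Hermiticity. We obtain three results.

First, for every such level and current with $G_M\neq0$,
\begin{equation}
|\RP|\leq\sqrt{j(2j+1)}\;\RR .
\tag{3}
\end{equation}

Second, if the level is not a single doublet, then every value of $\RP/\RR$
allowed by (3) occurs for a $P$- and $T$-invariant current. This proves that (3)
is optimal and gives the converse of the result in [8].

Third, for a nondegenerate particle of any spin, formula (2) has an exact
counterpart, given by (37) and (38) below, which needs neither $P$ nor $T$
invariance. The result of [8] is its $P$-invariant case with $j=1/2$.

To our knowledge these three results are new, except that (3) for $j=1/2$ with
$P$ invariance is an elastic analogue of the Soffer--Teryaev bound [19]. We also
derive (1) and the longitudinal polarization (19), because we need them under
our weaker assumptions. For a nondegenerate $P$- and $T$-invariant target, the
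former is classical and the latter is implicit in the multipole formulas of [17].

\head{2. Electromagnetic current and state vectors for an arbitrary mass level}

Let $\mathcal H$ be the Hilbert space of the states of mass $M$ at rest, and let
$d=\dim\mathcal H<\infty$. Rotations $r$ act in it by unitary operators $U(r)$
with generators $\mathbf S$, and we put $S_\pm=S_x\pm iS_y$. The representation
$U$ may be reducible. A state with momentum $p$ is obtained from a vector of
$\mathcal H$ by the pure boost $L_p$. The current between the momenta $p_0$ and
$p$ is then a set of four operators $J^\mu(p,p_0)$ in $\mathcal H$. We normalize
it so that $J^\mu(p,p)=2p^\mu$ for unit charge.

Suppose, for example, that a field transforms under a representation $T$ of the
Lorentz group with an invariant form $(\psi_1,\psi_2)$ and obeys a
Gelfand--Yaglom equation [20]. Then $\mathcal H$ is the space of physical
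solutions at rest with mass $M$, and
\begin{equation}
\langle a|J^\mu(p,p_0)|b\rangle=
\bigl(T(L_p)a,\;V^\mu(p,p_0)\,T(L_{p_0})b\bigr),
\tag{4}
\end{equation}
where $V^\mu$ is a covariant vertex. The currents of [8], [9] have this form.

We use neither $T$ nor the wave equation, but only the relations
\begin{equation}
\begin{gathered}
U(r)^{-1}J^\mu(rp,rp_0)U(r)={r^\mu}_\nu J^\nu(p,p_0),\\
q_\mu J^\mu(p,p_0)=0,\qquad J^\mu(p,p_0)^\dagger=J^\mu(p_0,p),
\end{gathered}
\tag{5}
\end{equation}
where $q=p-p_0$. The first follows from Lorentz covariance and
$rL_p=L_{rp}r$. The last says that the interaction is Hermitian. It is also
needed in [8], for the form factors in (1) and (2) to be real.

We pass to the Breit frame,
\begin{equation}
p_0=\{M\sqrt{1+\tau},0,0,-Q/2\},\qquad p=\{M\sqrt{1+\tau},0,0,Q/2\}.
\tag{6}
\end{equation}
It is reached from the laboratory frame by a boost along the recoil momentum.
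Collinear boosts produce no Wigner rotation, so the rest-frame spin components
are the same in both descriptions. Conservation gives $J^3=0$. We define
operators $C$ and $B_\pm$, which depend only on $Q^2$, by
\begin{equation}
J^0=2MC,\qquad J^1\pm iJ^2=\pm4M\sqrt\tau\,B_\pm .
\tag{7}
\end{equation}
For a Dirac nucleon, $C=G_E$ and $B_\pm=G_MS_\pm$. In general, these operators
are constrained as follows.

First, rotations about the $Z$ axis leave both momenta unchanged, and so
\begin{equation}
[S_z,C]=0,\qquad [S_z,B_\pm]=\pm B_\pm .
\tag{8}
\end{equation}

Second, the rotation through $\pi$ about the $X$ axis interchanges $p$ and $p_0$,
as does Hermitian conjugation. For any operator $F$ in $\mathcal H$, put
$F^\#=e^{i\pi S_x}F^\dagger e^{-i\pi S_x}$. Relations (5) give $(J^0)^\#=J^0$,
$(J^1)^\#=J^1$, and $(J^2)^\#=-J^2$. The operation $\#$ is antilinear, so
\begin{equation}
C^\#=C,\qquad B_\pm^\#=B_\pm,\qquad S_\pm^\#=S_\pm,\qquad S_z^\#=-S_z .
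\tag{9}
\end{equation}

Third, if the current is $P$-invariant, the first relation in (5) also holds for
the reflection $x\to-x$. The corresponding unitary operator $Y$ satisfies
\begin{equation}
Y^{-1}CY=C,\qquad Y^{-1}B_\pm Y=B_\mp,\qquad Y^{-1}S_\pm Y=S_\mp .
\tag{10}
\end{equation}
We use (10) only where $P$ invariance is explicitly assumed.

Finally, we write $\langle F\rangle=d^{-1}\Tr F$ and
$\|F\|^2=\langle FF^\dagger\rangle$. The definition of $\#$ implies
\begin{equation}
(F_1F_2)^\#=F_2^\#F_1^\#,\qquad (F^\dagger)^\#=(F^\#)^\dagger,\qquad
\langle F^\#\rangle=\langle F\rangle^* .
\tag{11}
\end{equation}

\head{3. Cross section for elastic scattering of electrons on a nonpolarized
mass level}

We call the target nonpolarized if its density matrix is $1/d$. With the $X$
axis along the transverse momentum of the electron, its initial and final
momenta in the frame (6) are
\begin{equation}
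k=\frac Q2\{c,s,0,1\},\qquad k'=\frac Q2\{c,s,0,-1\},\qquad
c=\sqrt{1+s^2},\quad s>0 .
\tag{12}
\end{equation}
Their products with $p_0$ give $E+E'=Qc\sqrt{1+\tau}$ and $E-E'=Q\sqrt\tau$.
Since $Q^2=4EE'\sin^2(\theta/2)$, we have
\begin{equation}
\begin{gathered}
\cot^2\frac\theta2=(1+\tau)s^2,\qquad K=\frac{c\sqrt\tau}{s},\\
\varepsilon\equiv\Bigl[1+2(1+\tau)\tan^2\frac\theta2\Bigr]^{-1}
=\frac{s^2}{c^2+1}.
\end{gathered}
\tag{13}
\end{equation}

The electron helicity $h/2$, $h=\pm1$, is conserved. At $s=0$, the current
$\bar u(k')\gamma^\mu u(k)$ equals $Q\{0,1,ih,0\}$ up to a phase. A boost along
$X$ turns it into $Q\{s,c,ih,0\}$. Contracting with (7), we find that the
scattering amplitude is, up to a phase, the operator $(8\pi\alpha M/Q)A_h$, where
\begin{equation}
A_h=sC-\sqrt\tau\,(c+h)B_++\sqrt\tau\,(c-h)B_- .
\tag{14}
\end{equation}
By (8), the three terms are orthogonal with respect to the scalar product
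$\langle F_1F_2^\dagger\rangle$. We introduce the nonnegative form factors
\begin{equation}
G_E=\|C\|,\qquad G_M=\bigl(\|B_+\|^2+\|B_-\|^2\bigr)^{1/2}
\tag{15}
\end{equation}
and obtain
\begin{equation}
N\equiv\frac12\sum_h\|A_h\|^2=s^2G_E^2+\tau(c^2+1)G_M^2
=(c^2+1)(\varepsilon G_E^2+\tau G_M^2).
\tag{16}
\end{equation}
The laboratory cross section is the mean squared amplitude multiplied by
$(E'/8\pi ME)^2$, that is, $\alpha^2(E'/E)^2N/Q^2$. By (13), this is formula (1)
with the form factors (15). From now on we assume $G_M\neq0$, so that
$\RR=G_E/G_M$.

\head{4. Polarization of recoil particles and the bound on the form factor ratio}

The recoil density matrix, multiplied by the ratio of the cross section at given
$h$ to the nonpolarized cross section, is $A_hA_h^\dagger/(dN)$. We split it
into parts even and odd in $h$ and define the transferred polarization by
\begin{equation}
\frac{A_hA_h^\dagger}{dN}=\bar\varrho+h\Delta,\qquad
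\mathbf P=2\Tr(\mathbf S\Delta).
\tag{17}
\end{equation}
As in [8], the polarization is twice the mean rest spin. Its normalization
cancels in $\RP$.

We begin with the longitudinal component. Let $F^\#=F$ and $[S_z,F]=\nu F$. The
number $\langle S_zFF^\dagger\rangle$ is real, so (9) and (11) give
\[
\langle S_zFF^\dagger\rangle=-\langle F^\dagger FS_z\rangle
=-\langle FS_zF^\dagger\rangle=-\langle S_zFF^\dagger\rangle+\nu\|F\|^2 .
\]
Hence
\begin{equation}
2\langle S_zFF^\dagger\rangle=\nu\|F\|^2 .
\tag{18}
\end{equation}
We apply this to $C$ and $B_\pm$. The mixed terms vanish by (8), and
\[
2\langle S_zA_hA_h^\dagger\rangle
=\tau(c+h)^2\|B_+\|^2-\tau(c-h)^2\|B_-\|^2 .
\]
The part odd in $h$ yields
\begin{equation}
P_z=\frac{2c\tau G_M^2}{N}
=\frac{\sqrt{1-\varepsilon^2}}{1+\varepsilon\RR^2/\tau}.
\tag{19}
\end{equation}
Thus $P_z$ has the Dirac form for every level and every current.

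For the transverse components, we introduce
\begin{equation}
z_\pm=\langle S_\mp B_\pm C^\dagger\rangle,\qquad
z_++z_-^*=\kappa\,G_EG_M ,
\tag{20}
\end{equation}
with $\kappa=0$ if $G_E=0$. Only the terms of $A_hA_h^\dagger$ that raise $S_z$
by one contribute to $\langle S_-A_hA_h^\dagger\rangle$. They contain
$B_+C^\dagger$ and $CB_-^\dagger$, and so
\[
\langle S_-A_hA_h^\dagger\rangle=-s\sqrt\tau\,\bigl[(c+h)z_+-(c-h)z_-^*\bigr].
\]
Taking the odd part and using (13) and (19), we obtain
\begin{equation}
P_x-iP_y=-\frac{2s\sqrt\tau}{N}\,\kappa\,G_EG_M,\qquad
-K\,\frac{P_x-iP_y}{P_z}=\kappa\,\RR .
\tag{21}
\end{equation}
Once the cross section is given, the whole dependence of $\mathbf P$ on the
target is therefore contained in the single function $\kappa(Q^2)$.

We claim that
\begin{equation}
|\kappa|\leq\sqrt{j(2j+1)} .
\tag{22}
\end{equation}
The proof has two steps. Hermiticity gives a second expression for $z_+$, and a
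rotation about the $Z$ axis combines the two expressions into one commutator.

By (9) and (11), $z_+^*=\langle C^\dagger B_+S_-\rangle$. Cyclicity of the trace
then gives
\begin{equation}
z_+=\langle B_+(S_+C)^\dagger\rangle,\qquad
z_+^*=\langle B_+(CS_+)^\dagger\rangle .
\tag{23}
\end{equation}
Let $z_+=|z_+|e^{i\varphi}$. Since $2|z_+|=e^{-i\varphi}z_++e^{i\varphi}z_+^*$,
the Cauchy--Schwarz inequality implies
\begin{equation}
2|z_+|\leq\|B_+\|\,\|S_+C+e^{-2i\varphi}CS_+\| .
\tag{24}
\end{equation}

The unitary operator $W=\exp[i(\pi-2\varphi)S_z]$ satisfies
$WS_+=-e^{-2i\varphi}S_+W$. Therefore
\begin{equation}
(S_+C+e^{-2i\varphi}CS_+)W=[S_+,CW].
\tag{25}
\end{equation}
The operators in $\mathcal H$ form a unitary representation of the rotation
group, whose generators act as the commutators $[\mathbf S,\,\cdot\,]$. It is
equivalent to $\mathcal H\otimes\mathcal H^*$ and contains only spins $L\leq2j$.
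The operator $CW$ commutes with $S_z$. It is thus an orthogonal sum
$\sum_LF_L$ of components with spin $L$ and projection zero. The raising
operator keeps these components orthogonal and multiplies their norms by
$\sqrt{L(L+1)}$. Hence
\begin{equation}
\|[S_+,CW]\|^2=\sum_LL(L+1)\|F_L\|^2\leq2j(2j+1)\|C\|^2 .
\tag{26}
\end{equation}

Relations (24)--(26) give $2|z_+|\leq\sqrt{2j(2j+1)}\,\|B_+\|G_E$. The same
argument, with the subscripts $+$ and $-$ interchanged and $S_z$ replaced by
$-S_z$, gives $2|z_-|\leq\sqrt{2j(2j+1)}\,\|B_-\|G_E$. Adding these bounds and
using $\|B_+\|+\|B_-\|\leq\sqrt2\,G_M$, we obtain (22).

Because $\RP=\RR\,\mathrm{Re}\,\kappa$, inequality (3) follows. By (21), it
remains true when $|P_x|$ is replaced with $(P_x^2+P_y^2)^{1/2}$.

\head{5. Covariant currents realizing all values allowed by the bound}

Suppose first that $\mathcal H$ is a single doublet and the current is
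$P$-invariant. Relations (8) and (10) force $C=x$ and $B_\pm=bS_\pm$, and the
numbers $x$ and $b$ are real by (9). Then $\RP=x/b$ and $\RR=|x/b|$. This is the
result of [8].

We show that the following holds for any other level with $j\geq1/2$. {\it Given
$Q^2>0$, $G_E>0$, $G_M>0$, and a real $\kappa$ satisfying (22), there is a
finite-component field with this level and a $P$- and $T$-invariant current
having these values.}

We start with one multiplet of spin $j=n/2$. Let $\psi$ be a symmetric tensor
with $n$ Dirac indices, and let $\gamma^\mu_{(a)}$ act on the $a$th index. We
take the Bhabha equation [21]
\begin{equation}
\Bigl(\frac1n\sum_{a=1}^n\gamma^\mu_{(a)}p_\mu-M\Bigr)\psi(p)=0
\tag{27}
\end{equation}
and the form
$(\psi_1,\psi_2)=\psi_1^\dagger\gamma^0_{(1)}\cdots\gamma^0_{(n)}\psi_2$. At
$p=\{M,0,0,0\}$, Eq.~(27) requires $\gamma^0_{(a)}\psi=\psi$ for all $a$. Hence
$\mathcal H$ is the symmetric product of $n$ doublets, which is one multiplet of
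spin $j$.

We put $v^\mu=(p+p_0)^\mu/[2M(1+\tau)]$ and substitute in (4) the vertex
\begin{equation}
\frac{V^\mu}{2M}=v^\mu\sum_{0\leq2l\leq n}f_l\,\gamma^5_{(1)}\cdots\gamma^5_{(2l)}
+(\gamma^\mu_{(n)}-v^\mu)\sum_{0\leq2l\leq n-1}g_l\,
\gamma^5_{(1)}\cdots\gamma^5_{(2l)},
\tag{28}
\end{equation}
where $f_l$ and $g_l$ are real functions of $Q^2$. Each term is a real multiple
of a product of one conserved vector Dirac bilinear, scalar bilinears, and an
even number of pseudoscalar bilinears $\bar u\,i\gamma^5u$. (In the first sum,
the vector factor is simply $v^\mu$, which is orthogonal to $q$.) The current is
therefore covariant, conserved, Hermitian, and $P$- and $T$-invariant. It
contains $2j+1$ functions, in agreement with [14].

In the frame (6), with $\bar uu=1$ at rest, the bilinear $\bar u(p)Ou(p_0)$
reduces to the following matrix between Pauli spinors:
\[
1\to\sqrt{1+\tau},\qquad \gamma^5\to-\sqrt\tau\,\sigma_z,\qquad
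\gamma^\mu-v^\mu\to\sqrt\tau\,\{0,i\sigma_y,-i\sigma_x,0\}.
\]
Let $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$ and
$\omega_l=\tau^l(1+\tau)^{(n-2l-1)/2}>0$. Then $C$ and $B_\pm$ are the
projections onto $\mathcal H$ of the respective operators
\begin{equation}
\sum_l\omega_lf_l\,\sigma_z^{(1)}\cdots\sigma_z^{(2l)},\qquad
\sigma_\pm^{(n)}\sum_l\omega_lg_l\,\sigma_z^{(1)}\cdots\sigma_z^{(2l)} .
\tag{29}
\end{equation}

Between symmetric states, a product of $i$ different matrices $\sigma_z^{(a)}$
can be replaced with $\Pi_i/\binom ni$, where $\Pi_i$ is the $i$th elementary
symmetric polynomial in all of them. The recurrence
\[
\Pi_1\Pi_i=(i+1)\Pi_{i+1}+(n-i+1)\Pi_{i-1}
\]
shows that $\Pi_i$ is a polynomial in $\Pi_1=2S_z$ of degree exactly $i$ and of
the same parity as $i$. A choice of the $f_l$ therefore makes
$C_m=\langle m|C|m\rangle$ any real even function of $m$.

For the same reason, the sum containing the $g_l$ acts between symmetric states
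of the first $n-1$ spins as an arbitrary real even function $\Phi$ of their total
projection. We have
\[
|j,m\rangle=\sqrt{\tfrac{j+m}{n}}\,|j-\tfrac12,m-\tfrac12\rangle|{\uparrow}\rangle
+\sqrt{\tfrac{j-m}{n}}\,|j-\tfrac12,m+\tfrac12\rangle|{\downarrow}\rangle ,
\]
and so $B_m\equiv\langle m+1|B_+|m\rangle=\lambda_m\Phi(m+1/2)/n$, where
$\lambda_m=\sqrt{(j-m)(j+m+1)}$. Thus (28) produces all real amplitudes such that
\begin{equation}
C_m=C_{-m},\qquad B_m=B_{-m-1},\qquad B_-=B_+^\dagger .
\tag{30}
\end{equation}
For these amplitudes, (15) and (20) give
\begin{equation}
\kappa=\frac{\sum_m\lambda_mB_m(C_m+C_{m+1})}
{\bigl(2\sum_mB_m^2\bigr)^{1/2}\bigl(\sum_mC_m^2\bigr)^{1/2}} .
\tag{31}
\end{equation}

We choose
\begin{equation}
C_m=\binom{2j}{j+m},\qquad
B_m=\lambda_m(C_m+C_{m+1})=\lambda_m\binom{2j+1}{j+m+1},
\tag{32}
\end{equation}
which satisfies (30). With $i=j+m$, we have
$B_m^2=(n+1)^2\binom ni\binom n{i+1}$. Vandermonde's identity gives
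\[
\sum_mB_m^2=(n+1)^2\binom{2n}{n-1}=n(n+1)\binom{2n}{n}=n(n+1)\sum_mC_m^2 .
\]
The numerator of (31) equals $\sum_mB_m^2$, and hence
$\kappa=\sqrt{n(n+1)/2}=\sqrt{j(2j+1)}$. The bound (22) is attained for every
spin.

If $j\geq1$, the even sequences $C_m$ form a real space of dimension at least
two. The sequence in (32) can then be joined to its negative by a path avoiding
zero. Along this path, with $B_m$ fixed, $\kappa$ takes every real value allowed
by (22). Independent positive rescalings of $C$ and $B_\pm$ give any $G_E$ and
$G_M$ without changing $\kappa$.

For a reducible level, we take one field (27) for each multiplet. For a singlet
we take a scalar field with a current proportional to $v^\mu$. If $j\geq1$, we
use the above current for one multiplet of spin $j$ and let the other currents
vanish at the given $Q^2$, which leaves $\kappa$ unchanged. If $j=1/2$ and $d>2$,
we put $C=x$ and $B_\pm=bS_\pm$, $b>0$, on one doublet, and $C=y$ and $B_\pm=0$
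on the remaining states. Then
\[
\kappa=\frac{x}{\sqrt{x^2+(d-2)y^2/2}},
\]
which covers $[-1,1]$. Rescaling as before completes the proof.

It follows that {\it $|\RP|=\RR$ holds for all $P$-invariant currents if and only
if the level is a single doublet.} For other levels, no correction factor
depending only on the spins and the kinematics can restore formula (2).

As a particular case, we consider the deuteron. Let $G_C$, $G_Q$, and $G_1$ be
its conventional charge, quadrupole, and magnetic form factors. Up to a common
factor, $C_{\pm1}=G_C-2\tau G_Q/3$, $C_0=G_C+4\tau G_Q/3$, and
$B_0=B_{-1}=G_1/\sqrt2$. Formulas (21) and (31) give
$\RP=2(G_C+\tau G_Q/3)/G_1$, in agreement with [16]. For $G_1>0$,
\begin{equation}
\kappa=\sqrt{\frac83}\;\frac{G_C+\tau G_Q/3}{(G_C^2+8\tau^2G_Q^2/9)^{1/2}} .
\tag{33}
\end{equation}
This equals the limiting value $\sqrt3$ when $\tau G_Q=3G_C/8>0$. The measured
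$G_C$ reaches zero while $G_Q$ and $G_1$ are still positive [22], so
$\tau G_Q/G_C$ passes through $3/8$. The physical deuteron therefore saturates
(3) at some momentum transfer below this zero.

\head{6. The Akhiezer--Rekalo formula for a particle with any rest spin}

For $j\geq1$, the ratio $P_x/P_z$ mixes the contributions of $2j$ transitions
$m\to m+1$. An exact formula is recovered when they are separated. Let
$\mathcal H$ be one multiplet of spin $j$. We assume neither $P$ nor $T$
invariance, so the amplitudes $C_m$, $B_m$, and $B'_m=\langle m|B_-|m+1\rangle$
may be complex. Matrix elements involving a projection outside $[-j,j]$ are set
to zero. Since $e^{-i\pi S_x}$ maps $|m\rangle$ to $|{-m}\rangle$ up to a phase,
(9) gives
\begin{equation}
|C_m|=|C_{-m}|,\qquad |B_m|=|B_{-m-1}|,\qquad |B'_m|=|B'_{-m-1}| .
\tag{34}
\end{equation}
From (14) and (17), we obtain
\begin{align*}
dN\,\Delta_{m,m}&=2c\tau\,\bigl(|B_{m-1}|^2-|B'_m|^2\bigr),\\
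dN\,\Delta_{m+1,m}&=-s\sqrt\tau\,\bigl(B_mC_m^*+C_{m+1}B_m'^*\bigr),\\
dN\,\bar\varrho_{m+1,m}&=-sc\sqrt\tau\,\bigl(B_mC_m^*-C_{m+1}B_m'^*\bigr).
\end{align*}

For $m=-j,\ldots,j-1$, we define the partial longitudinal and transverse
polarizations
\begin{equation}
\ell_m=\sum_{i\geq0}\bigl(\Delta_{m+1+2i}-\Delta_{-m-2-2i}\bigr),\qquad
t_m=\Delta_{m+1,m}+\frac1c\,\bar\varrho_{m+1,m},
\tag{35}
\end{equation}
where $\Delta_m\equiv\Delta_{m,m}$. They are determined by the recoil density
matrices and the relative rates for the two helicities at one scattering angle.
By (34),
\[
dN\,(\Delta_{m+1}-\Delta_{-m-2})=2c\tau\,\bigl(|B_m|^2-|B_{m+2}|^2\bigr).
\]
The sum in (35) therefore telescopes, and
\begin{equation}
\ell_m=\frac{2c\tau}{dN}\,|B_m|^2,\qquad
t_m=-\frac{2s\sqrt\tau}{dN}\,B_mC_m^* .
\tag{36}
\end{equation}
Whenever $\ell_m\neq0$, division gives
\begin{equation}
\frac{C_m}{B_m}=-\frac{t_m^*}{\ell_m}\cdot\frac{E+E'}{2M}\tan\frac\theta2 .
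\tag{37}
\end{equation}
Each transition thus obeys formula (2), with the same kinematic factor for all
spins and all representations.

Let $w_{-j}=2$ and $w_m=1$ for $m>-j$. Since $|C_j|=|C_{-j}|$, we have
$dG_E^2=\sum_{m<j}w_m|C_m|^2$. If no $\ell_m$ vanishes, (36) gives
$\sum_mw_m|t_m|^2/\ell_m=2s^2G_E^2/(cN)$. Dividing by (19), we obtain
\begin{equation}
\RR^2=\frac{K^2}{P_z}\sum_{m=-j}^{j-1}w_m\frac{|t_m|^2}{\ell_m} .
\tag{38}
\end{equation}
For $j=1/2$ and a $P$-invariant current, $\ell_{-1/2}=P_z/2$ and
$t_{-1/2}=P_x/2$. Then (37) is formula (2), and (38) is its square.

The calculation extends to a level made of several multiplets of the same spin.
The amplitudes become matrices in the index labeling the multiplets, and we trace
$\Delta$ and $\bar\varrho$ over this index. In (34) and (36), $|B_m|^2$ becomes
$\Tr B_mB_m^\dagger$, and likewise for $C_m$ and $B'_m$, while $B_mC_m^*$ becomes
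$\Tr B_mC_m^\dagger$. By the Cauchy--Schwarz inequality, the right-hand side of
(38), with any terms having $\ell_m=0$ omitted, is then at most $\RR^2$. Equality
holds exactly when $C_m$ is a multiple of $B_m$ for every $m<j$.

\head{7. Concluding remarks}

In one-photon exchange, the cross section and the longitudinal polarization have
the Dirac form for every mass level. The transverse polarization differs from
the Dirac one by the factor $\kappa$, whose exact bound (22) depends only on the
largest rest spin. The Lorentz group representation plays no role in these
statements.

The assumption in [8] that the level has only two states cannot be dropped, even
for spin 1/2. Take two Dirac particles of equal mass, with a common magnetic form
factor $G_M$ and electric form factors $G\pm D$, where $D(0)=0$. They have the
same charge and magnetic moment, but $\RP=G/G_M$ and $\RR^2=(G^2+D^2)/G_M^2$.
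The two ratios then differ in the same direction as they do for the proton.

We do not propose this as an explanation of the proton data, because (19) tests
all such possibilities at once. Let $P_z^{\rm pol}$ be the value of (19) with
$\RP$ in place of $\RR$. For every level and current,
\begin{equation}
\frac{P_z}{P_z^{\rm pol}}=\frac{\tau+\varepsilon\RP^2}{\tau+\varepsilon\RR^2},
\tag{39}
\end{equation}
which decreases with $\varepsilon$ if $|\RP|<\RR$. At $Q^2=2.5$ GeV$^2$, take the
representative values $\mu_p\RP=0.7$ and $\mu_p\RR=1$, where $\mu_p=2.79$. Then
(39) falls by about 5\% between $\varepsilon=0.149$ and $\varepsilon=0.783$. The
experiment [3] reports instead a rise of roughly 1.4\%, with a significance of
about 1.9 standard deviations. This comparison omits the uncertainty of $\RR$
and is not a statistical test, but it speaks against any explanation based on
the one-photon current alone.

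Our results concern the spin state at the scattering vertex. They do not cover
multiphoton exchange, or the spin rotation and secondary scattering by which the
polarization is measured, which are discussed in [10].

\head{References}

\begin{list}{}{\leftmargin=2.5em \labelwidth=2em \itemsep=0pt \parsep=0pt}
\item[{[1]}] M.K. Jones et al., Phys. Rev. Lett. 84 (2000) 1398.
\item[{[2]}] O. Gayou et al., Phys. Rev. Lett. 88 (2002) 092301.
\item[{[3]}] A.J.R. Puckett et al., Phys. Rev. C 96 (2017) 055203; the figures
quoted are from the revised version, arXiv:1707.08587.
\item[{[4]}] I.A. Qattan et al., Phys. Rev. Lett. 94 (2005) 142301.
\item[{[5]}] M.N. Rosenbluth, Phys. Rev. 79 (1950) 615.
\item[{[6]}] A.I. Akhiezer, M.P. Rekalo, Sov. J. Part. Nucl. 4 (1974) 277.
\item[{[7]}] P.A.M. Guichon, M. Vanderhaeghen, Phys. Rev. Lett. 91 (2003) 142303.
\item[{[8]}] L.M. Slad, Theor. Math. Phys. 158 (2009) 112; arXiv:0901.3673.
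\item[{[9]}] L.M. Slad, arXiv:1011.4574.
\item[{[10]}] L.M. Slad, arXiv:1211.6230.
\item[{[11]}] E.P. Wigner, Ann. Math. 40 (1939) 149.
\item[{[12]}] D.R. Yennie, M.M. L\'evy, D.G. Ravenhall, Rev. Mod. Phys. 29 (1957)
144.
\item[{[13]}] L. Durand, P.C. DeCelles, R.B. Marr, Phys. Rev. 126 (1962) 1882.
\item[{[14]}] C. Lorc\'e, arXiv:0901.4199.
\item[{[15]}] N. Dombey, Rev. Mod. Phys. 41 (1969) 236.
\item[{[16]}] R.G. Arnold, C.E. Carlson, F. Gross, Phys. Rev. C 23 (1981) 363.
\item[{[17]}] T.W. Donnelly, A.S. Raskin, Ann. Phys. 169 (1986) 247.
\item[{[18]}] X. Artru, M. Elchikh, J.-M. Richard, J. Soffer, O.V. Teryaev,
Phys. Rep. 470 (2009) 1; arXiv:0802.0164.
\item[{[19]}] J. Soffer, O.V. Teryaev, Phys. Lett. B 490 (2000) 106.
\item[{[20]}] I.M. Gelfand, A.M. Yaglom, Zh. Eksp. Teor. Fiz. 18 (1948) 703.
\item[{[21]}] H.J. Bhabha, Rev. Mod. Phys. 17 (1945) 200.
\item[{[22]}] D. Abbott et al., Eur. Phys. J. A 7 (2000) 421;
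arXiv:nucl-ex/0002003.
\end{list}

\end{small}
\end{document}
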